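\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\p{\mathbb{P}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\d{\,\mathrm{d}}
\def\id{\mathds{1}}
\def\sd{\geq^{\mathrm{sd}}}
\def\dom{\trianglerighteq}
\DeclareMathOperator{\Var}{Var}

\title{Roulette wheels without an exogenous unambiguous source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every monotone, continuous and atomless preference over Savage acts contains its own roulette wheels. For any $n$ and any finite set of prizes, the state space can be split into $n$ events that the decision maker treats, up to a margin of one event, as equally likely and as independent of a given horse race. One wheel can serve any finite group of decision makers. We assume no sure-thing principle, additivity, convexity, smoothness or functional form. In the limit, the wheels extend the preference to Anscombe--Aumann acts and turn Choquet expected utility into rank-dependent utility. Two counterexamples show that the margin cannot be removed and that the wheel cannot be replaced by an atomless $\sigma$-algebra, even approximately. For supermodular capacities, such a $\sigma$-algebra exists to any accuracy and carries a canonical distortion function.
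\end{abstract}

\noindent\rule{\textwidth}{0.5pt}

\section{Introduction}

The theory of \cite{S54} derives probabilities from preferences alone. Its derivation passes through \emph{almost uniform partitions}, which are partitions in which any $k+1$ events together are at least as likely as any $k$ of them. These partitions supply the scale on which all other events are measured. Savage obtains them from postulates that include the sure-thing principle, and \cite{MS92} use a weaker postulate that still makes comparative likelihood additive. The choices described by \cite{E61} violate this additivity.

Much of the theory of ambiguity therefore imports the scale from outside. The Choquet expected utility (CEU) model of \cite{S89} and the maxmin expected utility (MEU) model of \cite{GS89} were founded on the objective roulette wheel of \cite{AA63}. The definition of ambiguity aversion in \cite{E99} starts from a given class of unambiguous events. Recently, \cite{VW25} axiomatized Choquet rank-dependent utility (CRDU) by postulating a $\sigma$-algebra with an atomless probability on which the decision maker (DM) cares only about distributions. This source defines their risk preferences and their matching probabilities. Other work derives probabilities on a restricted domain from behavior \citep{EZ01,K07,CS08}, under assumptions that the domain is sufficiently rich.

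This leaves a basic question. Must a DM who is not Bayesian have any rich family of events on which she behaves probabilistically? The closest answer we know is that of \cite{M04}. On state spaces with Euclidean structure, he constructs almost-objective events on which every \emph{event-smooth} preference is probabilistically sophisticated in the limit. See \cite{PT24} for a version for families of beliefs on Polish spaces. Event-smoothness is a differentiability assumption, which makes the preference locally additive. Kinks, however, are typical of ambiguity models.

In this paper, we answer the question under monotonicity and continuity alone. Theorem \ref{th:main} shows that an atomless preference has almost uniform partitions of every size. It covers acts with finitely many prizes, provides independence from any given finite partition, and holds simultaneously for finitely many DMs. The conclusion is ordinal and holds at each finite size, and the complexity of the partition is bounded independently of the preferences. Unlike Machina's events, ours depend on the group of DMs.

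The proof regards pieces of the state space as voters. Brouwer's theorem lets us cut the space so that no voter has much power in the sense of the Shapley value. \cite{K04} showed that monotone voting rules with small Shapley values have sharp thresholds. We prove a version of his result for real-valued rules with many prizes, using the method of \cite{KKL88} and \cite{T94}; see \cite{KM15} for related thresholds on larger alphabets. A random assignment of the voters to sectors then produces the wheel. There is also a connection to fair division, where topological methods give partitions whose single pieces have equal non-additive value \citep{SS03,JPZ21,AK23}. \cite{DF25} and \cite{HMMS25} combine such partitions with random rounding for valuations with bounded marginals. Our problem requires comparing all unions of pieces, with no bound on marginals.

Section \ref{sec:pre} introduces wheels, and Section \ref{sec:main} states the axioms and the main theorem. Section \ref{sec:limit} derives risk preferences by passing to the limit. Section \ref{sec:sharp} gives a DM who has no exactly fair die and an MEU preference that displays Ellsberg's paradox inside every rich source. Section \ref{sec:super} obtains a rich source for supermodular capacities, and Section \ref{sec:con} concludes. All proofs are in the appendices.

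\section{Preliminaries}\label{sec:pre}

\subsection{Definitions and notation}

Let $(\Omega,\F)$ be a measurable space. An \emph{act} is a bounded measurable function $X:\Omega\to\R$, and a \emph{preference relation} $\succsim$ is a complete and transitive relation on acts, with indifference $\simeq$. Partitions are finite and measurable. We write $[n]=\{1,\dots,n\}$ and denote Lebesgue measure on the Borel sets of $[0,1)$ by $\lambda$. ``Increasing'' is meant in the weak sense.

An event is \emph{null} if any two acts that agree outside it are indifferent. Finite unions and measurable subsets of null events are null. An \emph{atom} is a non-null event $A$ such that, for every $B\in\F$, one of $A\cap B$ and $A\setminus B$ is null. A \emph{rich source} is a sub-$\sigma$-algebra $\G$ in which every non-null event splits into two non-null events of $\G$.

A \emph{capacity} is an increasing set function $w$ on $\F$ with $w(\varnothing)=0$ and $w(\Omega)=1$. It is \emph{continuous} if it is continuous along monotone sequences of events, and \emph{supermodular} if $w(A\cup B)+w(A\cap B)\ge w(A)+w(B)$ for all $A,B\in\F$. A \emph{CEU preference} is represented by a Choquet integral $\int u(X)\d w$, where $w$ is a continuous capacity and $u$ is continuous and strictly increasing. A \emph{distortion function} is an increasing $g:[0,1]\to[0,1]$ that fixes $0$ and $1$.

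A \emph{lottery} is a finitely supported probability $p$ on $\R$. Its tail function is $\bar p(c)=p((c,\infty))$, and $p+\epsilon$ is the lottery with all prizes raised by $\epsilon$. We write $p\sd q$ if $\bar p\ge\bar q$. We say that $p$ \emph{strongly dominates} $q$, written $p\dom q$, if
\[
\bar p(c)\ge \bar q(c)\ \text{ for all }c\in\R,\ \text{ with equality only where the common value is }0\text{ or }1.
\]
Thus a sure prize strongly dominates itself, and $p'\sd p\dom q\sd q'$ implies $p'\dom q'$.

\subsection{Roulette wheels in the Savage setting}

A \emph{wheel} with $n$ sectors is a measurable map $R:\Omega\to[n]$. A vector $x\in\R^n$ defines the lottery $\ell(x)=\frac1n\sum_i\delta_{x(i)}$, and we apply $\sd$ and $\dom$ to vectors through $\ell$. A \emph{horse race} is a partition $H=(H_1,\dots,H_S)$ of $\Omega$. Given a finite set of prizes $Z\subseteq\R$, a \emph{table} is a list $x=(x_1,\dots,x_S)$ of vectors in $Z^n$. It defines the act
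\[
x[R](\omega)=x_s(R(\omega)),\qquad \omega\in H_s .
\]

\begin{definition}
The wheel $R$ is \emph{almost uniform on $(H,Z)$} for $\succsim$ if, for all tables $x$ and $y$,
\[
x_s\dom y_s\ \text{ for all }s\in[S]\quad\Longrightarrow\quad x[R]\succsim y[R].
\]
It is \emph{uniform on $(H,Z)$} if the same holds with $\sd$ in place of $\dom$.
\end{definition}

The premise counts the sectors that receive each prize and ignores which sectors they are. The sectors may also be rearranged differently for different horses, which expresses independence from the horse race. A uniform wheel is thus the roulette of Anscombe and Aumann, and an almost uniform wheel has the same property up to a margin of one sector. For $H=(\Omega)$ and $Z=\{0,1\}$, almost uniformity is Savage's condition
\begin{equation}\label{eq:savage}
|I|>|I'|\quad\Longrightarrow\quad \id_{\{R\in I\}}\succsim\id_{\{R\in I'\}},\qquad I,I'\subseteq[n].
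\end{equation}

\begin{example}
Without additivity, equally attractive sectors need not satisfy \eqref{eq:savage}. On $[0,1)$, take $w(A)=2\min\{\lambda(A\cap[0,1/2)),\lambda(A\cap[1/2,1))\}$ and cut the space into six equal intervals. All six have the same capacity. The first three together have capacity $0$, whereas the first and the last together have capacity $1/3$.
\end{example}

\section{Axioms and existence}\label{sec:main}

We use three axioms.
\begin{enumerate}
\item[(M)] Monotonicity: $X\ge Y$ implies $X\succsim Y$, and $a\succ b$ for constants $a>b$.
\item[(C)] Continuity: For each act $Y$, the sets $\{X:X\succsim Y\}$ and $\{X:Y\succsim X\}$ are closed under pointwise limits of uniformly bounded sequences.
\item[(NA)] Non-atomicity: There is a measurable $\xi:\Omega\to[0,1)$ such that every event $\{\xi=c\}$ is null.
\end{enumerate}
Axioms (M) and (C) are the part of the regularity axioms of \cite{VW25} that makes no reference to a source. They hold for CEU preferences and, under the usual continuity conditions, for maxmin, variational and smooth ambiguity preferences. They also allow state-dependent tastes. Axiom (NA) asks for one quantity whose individual values are negligible, however ambiguous that quantity may be. Finitely many preferences satisfying (NA) do so with a common $\xi$: compose $(\xi_1,\dots,\xi_m)$ with a Borel injection of $[0,1)^m$ into $[0,1)$.

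\begin{theorem}\label{th:main}
Let $\succsim_1,\dots,\succsim_m$ satisfy Axioms (M), (C), and (NA). For every horse race $H$, every finite $Z\subseteq\R$, and every $n$, there is a wheel with $n$ sectors that is almost uniform on $(H,Z)$ for all of $\succsim_1,\dots,\succsim_m$.

Moreover, given a common $\xi$ in (NA), the wheel can be chosen to be, on each $H_s$, a step function of $\xi$ with at most $N$ steps, where $N$ depends only on $m$, $S$, $|Z|$, and $n$.
\end{theorem}

The DMs may disagree about the horses and have unrelated attitudes toward risk and ambiguity. They nevertheless agree on the odds of the wheel. We can also make the wheel agree with finitely many given atomless probability measures $\mu$. To do so, add to the group the expected-value maximizers with priors $\mu(\cdot\,|H_s)$, whenever $\mu(H_s)>0$, and include $0$ and $1$ in $Z$. Averaging \eqref{eq:savage} over sets with one sector more or fewer gives
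\[
\big|\mu(R\in I\mid H_s)-|I|/n\big|\le 1/n,\qquad I\subseteq[n].
\]
In this sense, Theorem \ref{th:main} is a non-additive counterpart of Lyapunov's convexity theorem.

The next result shows that, on the usual state spaces, atoms are the only obstruction.

\begin{proposition}\label{pr:iff}
Let $\succsim$ satisfy Axioms (M) and (C), and let $\F$ be countably generated. The following are equivalent:
\begin{enumerate}
\item[(i)] $\succsim$ satisfies Axiom (NA);
\item[(ii)] $\succsim$ has almost uniform wheels for all $H$, $Z$, and $n$;
\item[(iii)] $\succsim$ has no atoms.
\end{enumerate}
\end{proposition}

\section{Risk preferences in the limit}\label{sec:limit}

Under (M) and (C), every act $X$ has a unique certainty equivalent $V(X)$; see Lemma \ref{le:ce}. We now extend $V$ to acts that pay lotteries.

Fix a countable algebra $\mathcal A\subseteq\F$. An \emph{Anscombe--Aumann act} is a map $f$ from $\Omega$ to lotteries that is constant on the cells of a partition in $\mathcal A$. A \emph{step act} is a function $\varphi:\Omega\times[0,1)\to\R$ that is constant on the rectangles $H_s\times[\alpha_{i-1},\alpha_i)$, for some partition $H$ in $\mathcal A$ and some $0=\alpha_0<\dots<\alpha_l=1$. Its \emph{law} $f_\varphi$ is the Anscombe--Aumann act that assigns to $\omega$ the distribution of $\varphi(\omega,\cdot)$ under $\lambda$. Every Anscombe--Aumann act is such a law. We write $f\gg f'$ if there is $\epsilon>0$ such that $f(\omega)\dom f'(\omega)+\epsilon$ for all $\omega$.

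\begin{theorem}\label{th:limit}
Let $\succsim$ satisfy Axioms (M), (C), and (NA). There are measurable maps $U_k:\Omega\to[0,1)$ and a real function $V^*$ on Anscombe--Aumann acts with the following properties, where $V_*(f)=\sup\{V^*(f'):f'\ll f\}$.
\begin{enumerate}
\item[(i)] $V^*$ is increasing for statewise $\sd$, and $V^*(\delta_X)=V(X)$ for every finite-valued act $X$ with level sets in $\mathcal A$.
\item[(ii)] For every step act $\varphi$,
\[
V_*(f_\varphi)\le\liminf_{k\to\infty}V(\varphi(\cdot,U_k))\le\limsup_{k\to\infty}V(\varphi(\cdot,U_k))\le V^*(f_\varphi).
\]
\item[(iii)] In any family totally ordered by $\ll$, all but countably many members $f$ satisfy $V_*(f)=V^*(f)$.
\end{enumerate}
\end{theorem}

Apart from the jumps of $V^*$, the limiting value of a step act therefore exists and depends only on its law. The restriction of $V^*$ to constant lotteries is a risk preference obtained from Savage acts alone. It need not be expected utility, and for CEU it is rank dependent.

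\begin{proposition}\label{pr:ceu}
For a CEU preference satisfying Axiom (NA), the maps $U_k$ in Theorem \ref{th:limit} can be chosen together with a distortion function $g$ so that
\[
w(U_k\in B)\to g(\lambda(B))
\]
for every finite union $B$ of intervals $[\alpha,\beta)\subseteq[0,1)$ such that $g$ is continuous at $\lambda(B)$.
\end{proposition}

Consequently, $\int u(\varphi(U_k))\d w\to\int u(\varphi)\d(g\circ\lambda)$ for every step act $\varphi$ that does not depend on $\omega$ and whose tail probabilities in $(0,1)$ avoid the jumps of $g$. If $g$ is continuous and strictly increasing, then $w=g\circ\nu$ with $\nu=g^{-1}\circ w$, and $\nu(U_k\in B)\to\lambda(B)$. This is the CRDU decomposition, with a sequence of wheels in the role of the exogenous source.

\section{Two limits of the existence theorem}\label{sec:sharp}

\subsection{Exact uniformity}

The margin of one sector in Theorem \ref{th:main} is necessary, even for one DM and an ordinary die.

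\begin{theorem}\label{th:die}
There are a preference relation on $[0,1)$ satisfying Axioms (M), (C), and (NA), and a finite $Z\subseteq\R$, such that no wheel with six sectors is uniform on $((\Omega),Z)$.
\end{theorem}

The obstruction is topological. It comes from a periodic map of Euclidean space that has period six and no fixed point.

\subsection{Rich sources}

One might hope to assemble the wheels into a rich source on which the DM is at least approximately probabilistically sophisticated. This can fail completely, even in the MEU model.

\begin{theorem}\label{th:ellsberg}
Let $n\ge2$ and $\epsilon\in(0,1)$. There is a set $\mathcal S$ of probability measures on $[0,1)$ such that the preference represented by $V(X)=\inf_{\mu\in\mathcal S}\int X\d\mu$ satisfies Axioms (M), (C), and (NA) and has the following property. Every rich source contains partitions $(A_1,\dots,A_n)$ and $(B_1,\dots,B_n)$ of $\Omega$ such that, for all $x\in\R^n$,
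\[
V\Big(\sum_i x(i)\id_{A_i}\Big)=\min x,\qquad
\Big|V\Big(\sum_i x(i)\id_{B_i}\Big)-\frac1n\sum_i x(i)\Big|\le\epsilon\,(\max x-\min x).
\]
\end{theorem}

Every rich source of this DM thus contains both of Ellsberg's urns. Take $\epsilon<1/n$. Then she strictly prefers a bet on any $B_j$ to a bet on any $A_i^c$. Whatever probability we place on the source, she strictly prefers some event of probability at most $1/n$ to some event of probability at least $1-1/n$.

The theorem also shows that different wheels can display very different attitudes, as in the source-dependence models of \cite{CS08} and \cite{ABPW11}. Theorem \ref{th:main} guarantees that wheels exist. It does not single out one of them as pure risk.

\section{Rich sources for supermodular capacities}\label{sec:super}

The phenomenon of Theorem \ref{th:ellsberg} does not occur for CEU with a supermodular capacity, the case associated with a preference for diversification \citep{S89,VW25}. Define
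\begin{equation}\label{eq:g}
g_w(\alpha)=\inf_{\pi}\sum_{I\subseteq\pi}\alpha^{|I|}(1-\alpha)^{|\pi|-|I|}\,w\Big(\bigcup_{C\in I}C\Big),\qquad\alpha\in[0,1],
\end{equation}
where $\pi$ ranges over all partitions of $\Omega$.

\begin{theorem}\label{th:super}
Consider a CEU preference that satisfies Axiom (NA) and has a supermodular capacity $w$. Then $g_w$ is a continuous convex distortion function. For every $\epsilon>0$, there are a rich source $\G$ and an atomless probability $\p$ on $\G$ such that
\[
|w(A)-g_w(\p(A))|\le\epsilon\qquad\text{for all }A\in\G .
\]
Furthermore, $g_w$ is the smallest continuous distortion function with this property.
\end{theorem}

The DM thus has rank-dependent utility, to any accuracy, on a whole atomless $\sigma$-algebra, and the distortion is computed from her capacity alone. Taking $\pi=\{A,A^c\}$ in \eqref{eq:g} gives
\[
1-w(A)-w(A^c)\le 2-4g_w(1/2),\qquad A\in\F .
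\]
Hence an Ellsberg-type gap at a single event forces non-linear probability weighting on these sources. Compare \cite{K01}, who found that uncertainty-averse CEU is hard to reconcile with independent randomization.

\section{Conclusion}\label{sec:con}

Savage's almost uniform partitions do not depend on the sure-thing principle. By Theorem \ref{th:main}, monotonicity, continuity and non-atomicity already provide wheels on which a group of DMs agree and which are independent of a given horse race. Theorem \ref{th:limit} turns these wheels into an Anscombe--Aumann extension of the preference. Theorems \ref{th:die} and \ref{th:ellsberg} show what an exogenous source still adds: exact symmetry, a full $\sigma$-algebra, and a choice among competing risk attitudes. For supermodular capacities, Theorem \ref{th:super} recovers the $\sigma$-algebra approximately and selects a distortion function.

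\newpage
\appendix
\begin{center}\Large Appendices: Proofs\end{center}

\section{Results and proofs accompanying Section \ref{sec:main}}

\begin{lemma}\label{le:ce}
Under (M) and (C), every act $X$ is indifferent to a unique constant $V(X)$, and $V$ represents $\succsim$. If a uniformly bounded sequence $X_k$ converges to $X$ pointwise outside a null event, then $V(X_k)\to V(X)$.
\end{lemma}

\begin{proof}
The sets $\{c:c\succsim X\}$ and $\{c:X\succsim c\}$ are closed and non-empty and cover $\R$, so they meet. Uniqueness and representation follow from (M). For the last claim, set $X_k=X$ on the null event, which does not change $V(X_k)$. If $V(X_k)\ge c$ along a subsequence, then $V(X)\ge c$ by (C). The same holds with the inequalities reversed.
\end{proof}

We next prove the threshold estimate. Let $Z$ be finite, with least element $z_-$ and greatest element $z_+>z_-$. Let $J$ be a finite set. For each $j\in J$, fix a vector $y_j\in Z^n$ with at least one entry equal to $z_-$, and define the lotteries
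\begin{equation}\label{eq:path}
q_{j,\theta}=\ell(y_j)+\frac\theta n(\delta_{z_+}-\delta_{z_-}),\qquad\theta\in[0,1].
\end{equation}
Let $\p_\theta$ be their product on $Z^J$, with expectation $\E_\theta$ and variance $\Var_\theta$. For an increasing $f:Z^J\to[0,1]$, let $f_j^\pm$ be $f$ with coordinate $j$ frozen at $z_\pm$. The \emph{influence} and the \emph{power} of $j$ are
\[
I_j(\theta)=\E_\theta[f_j^+-f_j^-],\qquad \psi_j(f)=\frac1n\int_0^1I_j(\theta)\d\theta .
\]
When $n=1$, the power is the Shapley value, by the formula of \cite{O72}. The product rule gives
\begin{equation}\label{eq:russo}
\frac{\mathrm d}{\mathrm d\theta}\E_\theta f=\frac1n\sum_{j}I_j(\theta),\qquad\text{and hence}\qquad\sum_j\psi_j(f)\le1 .
\end{equation}

We use one result from discrete analysis. A function $F$ on a finite product of finite probability spaces has an orthogonal (Efron--Stein) decomposition $F=\sum_{W\subseteq J}F_W$, in which $F_W$ depends only on the coordinates in $W$ and has mean zero in each of them. If every point of every factor has probability at least $\beta$, then
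\begin{equation}\label{eq:hyper}
\sum_W\rho^{2|W|}\|F_W\|_2^2\le\|F\|_{4/3}^2,\qquad\text{where }\rho=\beta^{1/4}/\sqrt3 .
\end{equation}
This is the case $q=4$ of the General Hypercontractivity Theorem in \citet[Chapter 10]{OD14}.

\begin{lemma}\label{le:threshold}
For every $n$ and $v>0$, there is an integer $K=K(n,v)$ with the following property. If $\psi_j(f)\le K^{-2}$ for all $j\in J$, then each of the intervals $[1/4,1/2]$ and $[1/2,3/4]$ contains a point $\theta$ with $\Var_\theta f\le v$.
\end{lemma}

\begin{proof}
Let $h(\theta)=\E_\theta f$, which is increasing with values in $[0,1]$. Cut the given interval into $K$ pieces of length $1/(4K)$. On one piece $T$, the function $h$ increases by at most $1/K$. By the mean value theorem and \eqref{eq:russo}, some $\theta_0\in T$ satisfies
\begin{equation}\label{eq:total}
\sum_jI_j(\theta_0)\le4n .
\end{equation}
For $\theta\in T$, the support of $q_{j,\theta}$ contains $z_-$ and $z_+$, and each of its points has mass at least $1/(4n)$. Applying \eqref{eq:russo} to $f_j^\pm$, we get
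\[
0\le\frac{\mathrm d}{\mathrm d\theta}\E_\theta f_j^\pm=\frac1n\sum_{i\ne j}\E_\theta\big[f_i^+-f_i^-\,\big|\,z_j=z_\pm\big]\le4n\,h'(\theta).
\]
Hence $|I_j'|\le4nh'$ on $T$, and $I_j$ oscillates by at most $4n/K$ there. Its average over $T$ is at most $4Kn\,\psi_j(f)\le4n/K$. Therefore
\begin{equation}\label{eq:max}
I_j(\theta_0)\le8n/K\qquad\text{for all }j .
\end{equation}

Now work under $\p_{\theta_0}$, restricted to its support, and take $\beta=1/(4n)$ in \eqref{eq:hyper}. The function $L_jf=\sum_{W\ni j}f_W$ equals $f$ minus its average over coordinate $j$. Thus $|L_jf|\le f_j^+-f_j^-\le1$, which gives $\|L_jf\|_2^2\le I_j(\theta_0)$ and $\|L_jf\|_{4/3}^2\le I_j(\theta_0)^{3/2}$. For any integer $d\ge1$,
\begin{align*}
\Var_{\theta_0}f&=\sum_{1\le|W|\le d}\|f_W\|_2^2+\sum_{|W|>d}\|f_W\|_2^2\\
&\le\rho^{-2d}\sum_j\|L_jf\|_{4/3}^2+\frac1d\sum_j\|L_jf\|_2^2
\;\le\;4n\Big(\rho^{-2d}\sqrt{8n/K}+\frac1d\Big),
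\end{align*}
by \eqref{eq:hyper}, \eqref{eq:total} and \eqref{eq:max}. Since $\rho$ depends only on $n$, it suffices to choose first $d$ and then $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume $|Z|\ge2$. Let $V_k$ be the certainty equivalent of $\succsim_k$. A \emph{test} is a triple $\alpha=(k,x,y)$, where $k\in[m]$ and the tables satisfy $x_s\dom y_s$ for all $s$. There are at most $M=m|Z|^{2Sn}$ tests. Put
\[
v=\frac1{33M},\qquad K=K(n,v),\qquad N=MK^2,\qquad J=[S]\times[N].
\]

\emph{Step 1: A path of lotteries for each test.}
Fix a test and a horse $s$. Let $a_s=\min y_s$ and $b_s=\max x_s$. All entries of $x_s$ and $y_s$ lie in $[a_s,b_s]$. Form $x_s'$ from $x_s$ by replacing one entry $b_s$ with $z_+$, and form $y_s'$ from $y_s$ by replacing one entry $a_s$ with $z_-$. The truncation $\kappa_s(z)=\min\{\max\{z,a_s\},b_s\}$ maps $x_s'$ back to $x_s$ and $y_s'$ back to $y_s$. We claim that
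\begin{equation}\label{eq:gap}
|\{i:x_s'(i)>c\}|\ge|\{i:y_s'(i)>c\}|+1\qquad\text{for }c\in[z_-,z_+).
\end{equation}
For $c<a_s$ the two counts are $n$ and $n-1$, and for $c\ge b_s$ they are $1$ and $0$. For $a_s\le c<b_s$ they are the counts of $x_s$ and $y_s$. In this case the first is positive and the second is below $n$, so strong dominance excludes equality.

Let $\p^\alpha_\theta$ be the product of the lotteries \eqref{eq:path}, with the vector $y_s'$ used in each coordinate $(s,j)$. Its factor at $(s,j)$ equals $\ell(y_s')$ for $\theta=0$ and increases in $\theta$ for $\sd$. By \eqref{eq:gap}, it is dominated by $\ell(x_s')$ for every $\theta\in[0,1]$.

\emph{Step 2: Voters.}
Let $\mathcal T$ be the set of $t\in[0,1]^J$ with $\sum_jt_{s,j}=1$ for each $s$. Each $t\in\mathcal T$ partitions $\Omega$ into the cells
\[
C_{s,j}(t)=H_s\cap\Big\{\sum_{i<j}t_{s,i}\le\xi<\sum_{i\le j}t_{s,i}\Big\}.
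\]
For a test $\alpha=(k,x,y)$, with its truncations $\kappa_s$, define
\[
\Phi_\alpha(t,z)=V_k\Big(\sum_{(s,j)\in J}\kappa_s(z_{s,j})\id_{C_{s,j}(t)}\Big),\qquad z\in Z^J .
\]
This function is increasing in $z$, and it does not depend on $z_{s,j}$ when $t_{s,j}=0$. It is continuous in $t$ by Lemma \ref{le:ce}: along a convergent sequence in $\mathcal T$, the acts converge pointwise outside finitely many level sets of $\xi$.

Fix $\eta>0$ and let $\sigma(a)=1/(1+e^{-a})$. Set
\[
f_{\alpha,t}(z)=\sigma\Big(\frac{\Phi_\alpha(t,z)-c_\alpha(t)}{\eta}\Big),
\]
where $c_\alpha(t)$ is the number for which $f_{\alpha,t}$ has mean $1/2$ under $\p^\alpha_{1/2}$. As a function of $(t,c)$, this mean is continuous, and it decreases strictly from $1$ to $0$ in $c$. So $c_\alpha(t)$ exists, is unique, and is continuous in $t$.

\emph{Step 3: Equalizing power.}
Let $\Psi_{s,j}(t)=\sum_\alpha\psi_{s,j}(f_{\alpha,t})$, where each power is computed along the path $\p^\alpha_\theta$. The function $\Psi_{s,j}$ is continuous and non-negative, and it vanishes when $t_{s,j}=0$. By \eqref{eq:russo}, $\sum_{s,j}\Psi_{s,j}\le M$. Put
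\[
e_{s,j}(t)=\Big(\frac1N\sum_i\Psi_{s,i}(t)-\Psi_{s,j}(t)\Big)^+ .
\]
By Brouwer's theorem, the continuous self-map of $\mathcal T$ with coordinates $(t_{s,j}+e_{s,j}(t))/(1+\sum_ie_{s,i}(t))$ has a fixed point $t$. At this point,
\[
t_{s,j}\sum_ie_{s,i}(t)=e_{s,j}(t)\qquad\text{for all }(s,j).
\]
Suppose that $\Psi_{s,1}(t),\dots,\Psi_{s,N}(t)$ are not all equal for some $s$. Then $\sum_ie_{s,i}(t)>0$. An index $j$ maximizing $\Psi_{s,j}(t)$ has $e_{s,j}(t)=0$ and $\Psi_{s,j}(t)>0$, so that $t_{s,j}>0$. This contradicts the last display. Hence these $N$ numbers are equal for each $s$, and
\[
\psi_{s,j}(f_{\alpha,t})\le\Psi_{s,j}(t)\le M/N=K^{-2}\qquad\text{for all }\alpha\text{ and }(s,j).
\]

\emph{Step 4: Assigning voters to sectors.}
Choose $r:J\to[n]$ with independent uniformly distributed values. For a test $\alpha$, write $x'\circ r=(x_s'(r(s,j)))_{(s,j)\in J}$, and define $y'\circ r$ likewise. Each of these vectors has independent coordinates, with laws $\ell(x_s')$ and $\ell(y_s')$ respectively.

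Lemma \ref{le:threshold} gives $\theta_-\le1/2\le\theta_+$ at which $f=f_{\alpha,t}$ has variance at most $v$. The mean of $f$ is at most $1/2$ at $\theta_-$ and at least $1/2$ at $\theta_+$. As $f$ is increasing, Step 1 and Chebyshev's inequality give
\begin{align*}
\Pr\big(f(x'\circ r)<1/4\big)&\le\p^\alpha_{\theta_+}(f<1/4)\le16v,\\
\Pr\big(f(y'\circ r)>3/4\big)&\le\p^\alpha_{\theta_-}(f>3/4)\le16v .
\end{align*}
Since $32Mv<1$, some $r$ avoids these events for all tests at once. As $\sigma(-\log3)=1/4$ and $\sigma(\log3)=3/4$, this $r$ satisfies
\begin{equation}\label{eq:eta}
\Phi_\alpha(t,x'\circ r)\ge\Phi_\alpha(t,y'\circ r)-2\eta\log3\qquad\text{for every test }\alpha .
\end{equation}

\emph{Step 5: Removing $\eta$.}
The number $N$ does not depend on $\eta$. The set $\mathcal T$ is compact, and there are finitely many maps $r$. So, along some sequence $\eta\to0$, the map $r$ is constant and $t$ converges. By continuity, the limit $t$ satisfies \eqref{eq:eta} with $\eta=0$. Define $R=r(s,j)$ on $C_{s,j}(t)$. Then $\Phi_\alpha(t,x'\circ r)=V_k(x[R])$ and $\Phi_\alpha(t,y'\circ r)=V_k(y[R])$. Hence $x[R]\succsim_k y[R]$ for every test, and $R$ has the stated form.
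\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:iff}]
Theorem \ref{th:main} shows that (i) implies (ii).

Assume (ii), and suppose that $A$ is an atom. Write $cAX$ for the act equal to $c$ on $A$ and to $X$ elsewhere. Let $X$ be finite-valued and $c>0$. Let $H$ consist of $A$ and the level sets of $X$ in $A^c$, and let $Z$ contain $\pm c$ and the values of $X$. Take an almost uniform wheel with three sectors. At least two of the events $A\cap\{R=i\}$ are null, say those with $i=2,3$. Consider two tables that reproduce $X$ outside $A$ and have the rows $(-c,c,c)$ and $(c,-c,-c)$ on $A$. Almost uniformity gives $(-c)AX\succsim cAX$. By Lemma \ref{le:ce}, this extends to all acts $X$. Since $c$ is arbitrary, (M) shows that $A$ is null, a contradiction. Thus (iii) holds.

Assume (iii), and let $A_1,A_2,\dots$ generate $\F$. Put $\xi=\sum_k3^{-k}\id_{A_k}$. No event splits a level set of $\xi$, so a non-null level set would be an atom. Thus (i) holds.
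\end{proof}

\section{Proofs accompanying Section \ref{sec:limit}}

\begin{proof}[Proof of Theorem \ref{th:limit}]
Enumerate $\mathcal A$, and let $H^k$ be the partition generated by its first $k$ members. Let $Z_k=\{i/k:i\in\mathbb Z,\ |i|\le k^2\}$. Take a wheel $R_k$ with $k$ sectors that is almost uniform on $(H^k,Z_k)$. Put $U_k=(R_k-1)/k$ and $\varphi_k=\varphi(\cdot,U_k)$. We first show that
\begin{equation}\label{eq:event}
f_\varphi\gg f_{\varphi'}\quad\Longrightarrow\quad V(\varphi_k)\ge V(\varphi_k')\ \text{ for all large }k .
\end{equation}
Let $\epsilon$ witness $f_\varphi\gg f_{\varphi'}$. For large $k$, the vectors $x_s(i)=\varphi(\omega,(i-1)/k)$ and $y_s(i)=\varphi'(\omega,(i-1)/k)$ do not depend on the choice of $\omega\in H_s^k$. Their tail probabilities converge to those of $f_\varphi(\omega)$ and $f_{\varphi'}(\omega)$, and they equal the limit whenever the limit is $0$ or $1$. Only finitely many distinct inequalities are involved, so $x_s\dom y_s+\epsilon$ for all $s$ once $k$ is large. For large $k$, we can round $x$ down and $y$ up to $Z_k$, moving each entry by at most $\epsilon/2$. The rounded rows are still ordered by $\dom$. Almost uniformity and (M) give \eqref{eq:event}.

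Call a step act \emph{rational} if its prizes and break points are rational. There are countably many such acts. After passing to a subsequence, $v(\varphi)=\lim_kV(\varphi_k)$ exists for each of them. Define
\[
V^*(f)=\inf\{v(\varphi):\varphi\text{ is rational and }f_\varphi\gg f\}.
\]
Large rational constants are admissible here, and admissible acts are bounded below by the least prize of $f$. So $V^*$ is finite. It is increasing because the admissible set shrinks as $f$ increases. The upper bound in (ii) follows from \eqref{eq:event}.

For the lower bound, let $f'\ll f_\varphi$. It suffices to find a rational $\varphi'$ with $f'\ll f_{\varphi'}\ll f_\varphi$, since then $V^*(f')\le v(\varphi')\le\liminf_kV(\varphi_k)$. Consider one of the finitely many pairs $p=f_\varphi(\omega)$ and $p'=f'(\omega)$, so that $p\dom p'+\epsilon$. Raise each value of $\bar p'$ that lies in $(0,1)$ slightly, to a rational number. Since $\bar p$ takes finitely many values, this gives a lottery $q$ with the same support as $p'$ such that $q\dom p'$ and $p\dom q+\epsilon$. Now raise each prize of $q$ to a rational number, by an amount in $(\epsilon/3,2\epsilon/3)$. The resulting lottery $q'$ satisfies $q'\dom p'+\epsilon/3$ and $p\dom q'+\epsilon/3$. These lotteries $q'$ form the law of the required $\varphi'$.

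If $X$ is as in (i), then $V(X)\le V^*(\delta_X)$ by (ii). Also, $V^*(\delta_X)\le V(X')$ whenever $X'$ is obtained by strictly raising each value of $X$ to a rational number. Letting $X'\to X$ completes (i). Finally, $f\ll f'$ implies $V_*(f)\le V^*(f)\le V_*(f')$. The open intervals $(V_*(f),V^*(f))$ are therefore disjoint along a totally ordered family, which proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:ceu}]
Use the maps $U_k$ just constructed. The limit $\gamma(\beta)=\lim_kw(U_k<\beta)$ exists for rational $\beta\in[0,1]$, because $u(V(\id_A))=u(0)+(u(1)-u(0))w(A)$. For $\alpha\in(0,1)$, let $g(\alpha)$ be the infimum of $\gamma(\beta)$ over rational $\beta\in(\alpha,1]$, and set $g(0)=0$ and $g(1)=1$.

The claim is trivial if $\lambda(B)\in\{0,1\}$. Otherwise, let $\alpha=\lambda(B)$ and take rational $\beta<\alpha<\beta'$ in $[0,1]$. For large $k$, the event $\{U_k\in B\}$ consists of more sectors than $\{U_k<\beta\}$ and fewer than $\{U_k<\beta'\}$. By \eqref{eq:savage}, every limit point of $w(U_k\in B)$ lies in $[\gamma(\beta),\gamma(\beta')]$. Letting $\beta$ and $\beta'$ tend to $\alpha$ places it in $[g(\alpha-),g(\alpha)]$.
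\end{proof}

\section{Proofs accompanying Section \ref{sec:sharp}}

In this appendix, expectations, norms and independence refer to $\lambda$.

\begin{proof}[Proof of Theorem \ref{th:die}]
We use two topological facts. First, for some $d$ there is a homeomorphism $T$ of $\R^d$ with $T^6=\mathrm{id}$ and no fixed point \citep{CF59,K61}. Second, a fiber bundle with fiber $\R^d$ over a separable metrizable space has a continuous section \citep[\S12.2]{St51}.

Let $\mathcal E$ be the closed subset of $L^1$ consisting of the variables uniformly distributed on $\{0,\dots,5\}$. The group $\mathbb Z_6$ acts freely and continuously on $\mathcal E$ by addition modulo $6$, written $Y\oplus i$, and it acts on $\R^d$ through $T$. A section of the bundle $(\mathcal E\times\R^d)/\mathbb Z_6\to\mathcal E/\mathbb Z_6$ gives a continuous map $h:\mathcal E\to\R^d$ with $h(Y\oplus1)=Th(Y)$. In particular, $h$ is not constant on any orbit. For $j\in[d]$, put
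\[
e_j(Y)=h_j(Y)-\frac16\sum_{i=0}^5h_j(Y\oplus i),\qquad e(Y)=\max_{j,i}e_j(Y\oplus i)>0 .
\]
The sets $\mathcal K_j^+=\{e_j=e\}$ and $\mathcal K_j^-=\{e_j\le0\}$ are closed and disjoint, and every orbit meets both of them for some $j$. We keep only those $j$ for which both are non-empty.

For an act $X$, let
\[
a_j(X)=\inf_{Y\in\mathcal K_j^-}\E(X-Y)^+,\qquad b_j(X)=\inf_{Y\in\mathcal K_j^+}\E(Y-X)^+ .
\]
Both functions are $L^1$-continuous, $a_j$ is increasing, and $b_j$ is decreasing. If both vanished at $X$, then $\E X=5/2$. It would follow that $\E(X-Y)^+=\E(Y-X)^+=\|X-Y\|_1/2$ for all $Y\in\mathcal E$, and so $X\in\mathcal K_j^+\cap\mathcal K_j^-$, which is impossible. Therefore $\Theta_j=a_j/(a_j+b_j)$ is increasing and $L^1$-continuous. It equals $1$ on $\mathcal K_j^+$ and $0$ on $\mathcal K_j^-$. Let $\succsim$ be represented by
\[
W(X)=\E X+\sum_j\Theta_j\big(\min\{(X-6j)^+,5\}\big).
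\]
Axioms (M), (C), and (NA) hold, the last with $\xi(\omega)=\omega$.

Let $Z=\{0,1,\dots,6d+5\}$, and suppose that $R$ is a uniform wheel with six sectors. Since $W(\id_A)-\lambda(A)$ does not depend on $A$, the sectors have equal measure, so $R-1\in\mathcal E$. Choose $j$ and members $Y^+\in\mathcal K_j^+$ and $Y^-\in\mathcal K_j^-$ of its orbit. The acts $6j+Y^+$ and $6j+Y^-$ differ by a permutation of the sectors, so they are indifferent. However, every term of $W$ other than the one with $\Theta_j$ takes the same value at the two acts. Thus $W(6j+Y^+)-W(6j+Y^-)=1$, a contradiction.
\end{proof}

The next proof finds two nearly orthogonal kinds of events in every source. This strategy is borrowed from the theory of distortion in Banach spaces; see \cite{OS94}.

\begin{proof}[Proof of Theorem \ref{th:ellsberg}]
\emph{Step 1: The priors.}
Partition $\R$ into intervals $O_1,\dots,O_n$ of standard normal probability $1/n$. Choose functions $0\le h_i\le\id_{O_i}$, with a common Lipschitz constant $\kappa$, whose normal means exceed $(1-\epsilon/3)/n$. By the central limit theorem, we can fix $m\ge2$ such that
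\begin{equation}\label{eq:m}
\E h_i(\Gamma)\ge\frac{1-\epsilon/3}{n}\ \text{ for all }i,\qquad\frac{8n\kappa}{\sqrt m}\le\frac{\epsilon}{3n},
\end{equation}
where $\Gamma$ is a sum of $m$ independent fair signs divided by $\sqrt m$.

For an integer $t\ge0$, let $\F_t$ be generated by the partition of $[0,1)$ into $t!$ equal intervals, and let $\F_\infty=\F$. Call an event $A$ \emph{abrupt} if $\lambda(A)=1/n$ and there are times $0=s_0<\dots<s_{m-1}<s_m=\infty$ such that
\[
\big\|\E[\id_A|\F_{s_j}]-\E[\id_A|\F_{s_{j-1}}]\big\|_1\le2/m\qquad\text{for all }j\in[m].
\]
Let $\mathcal S=\{\lambda(\cdot\,|A):A\text{ is abrupt}\}$.

\emph{Step 2: Independent variables in a source.}
Let $\G$ be any sub-$\sigma$-algebra on which $\lambda$ is atomless. Put $D=n\cdot m!$ and $\delta=\min\{1/(2m),\epsilon/(3n^2)\}$. There is a sequence of independent $\G$-measurable variables, each uniform on $[D]$. We select distinct members $\zeta_1,\dots,\zeta_m$ of this sequence, times $0=t_0<\dots<t_m<\infty$, and variables $\zeta_j'$ such that $\lambda(\zeta_j\ne\zeta_j')\le\delta/m$ and $\zeta_j'$ is uniform on $[D]$, is $\F_{t_j}$-measurable, and is independent of $\F_{t_{j-1}}$.

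Suppose that $t_{j-1}$ has been chosen. The centered indicators of any fixed value are orthogonal along the sequence. By Bessel's inequality, a sufficiently late member $\zeta_j$ is as close to uniform as we wish on each interval generating $\F_{t_{j-1}}$. Approximate it in probability by a $[D]$-valued $\F_{t_j}$-measurable variable, with $t_j$ so large that $D$ divides $t_j!/t_{j-1}!$. Changing the values on a small proportion of the short intervals makes the frequencies exactly equal within each long interval. This defines $\zeta_j'$. Below, a prime indicates that an object is built from the $\zeta_j'$ instead of the $\zeta_j$.

\emph{Step 3: The unknown urn.}
By the choice of $D$, we can read from $\zeta_j$ a uniform label in $[n]$ and an independent stop signal of probability $1/(m-j+1)$. The first index $\tau$ with a stop signal is uniform on $[m]$. Let $A_i\in\G$ be the event that the label at index $\tau$ is $i$. Then $\lambda(A_i)=1/n$, and
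\[
\E[\id_{A_i'}|\F_{t_j}]-\E[\id_{A_i'}|\F_{t_{j-1}}]=\id_{\{\tau'=j\}}(\id_{A_i'}-1/n).
\]
This has $L^1$ norm at most $1/m$, and it is unchanged if $t_m$ is replaced by $\infty$. Replacing $A_i'$ by $A_i$ adds at most $2\delta\le1/m$ to the norm. So each $A_i$ is abrupt. Hence $\mathcal S$ contains a prior concentrated on each $A_i$, which proves the first formula.

\emph{Step 4: The known urn.}
Read a fair sign from each $\zeta_j$, let $\Gamma$ be the sum of the signs divided by $\sqrt m$, and put $B_i=\{\Gamma\in O_i\}\in\G$. The martingale differences of $h_i(\Gamma')$ along $t_0,\dots,t_m$ are bounded in absolute value by $2\kappa/\sqrt m$.

Let $A$ be any abrupt event, with times $s_0,\dots,s_m$. Expand both $\id_A$ and $h_i(\Gamma')$ into their martingale differences. The differences over $(s_{j-1},s_j]$ and $(t_{k-1},t_k]$ are orthogonal unless these intervals meet, and at most $2m-1$ pairs of intervals meet. Therefore
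\[
\big|\mathrm{Cov}(\id_A,h_i(\Gamma'))\big|\le2m\cdot\frac2m\cdot\frac{2\kappa}{\sqrt m}=\frac{8\kappa}{\sqrt m}.
\]
Together with \eqref{eq:m}, this gives
\[
\lambda(B_i|A)\ge n\,\E[\id_Ah_i(\Gamma)]\ge\E h_i(\Gamma')-\frac{8n\kappa}{\sqrt m}-n\delta\ge\frac{1-\epsilon}n .
\]
On $(B_1,\dots,B_n)$, every prior is thus a mixture that gives weight $1-\epsilon$ to the uniform distribution. This proves the second formula.

\emph{Step 5: The axioms.}
Step 3 with $\G=\F$ shows that $\mathcal S$ is non-empty. Its members have densities at most $n$, so $|V(X)-V(Y)|\le n\|X-Y\|_1$. Axioms (M), (C), and (NA) follow, and $\lambda$-null events are null. If $\lambda(B)>0$, then $\lambda(B|A_i)>0$ for some $i$, so $V(-\id_B)<0$ and $B$ is not null. The rich sources are therefore exactly the sub-$\sigma$-algebras considered in Step 2.
\end{proof}

\section{Results and proofs accompanying Section \ref{sec:super}}

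Let $w$ be as in Theorem \ref{th:super}. We use the following standard fact \citep{S72,MM04}. A continuous supermodular capacity is the eventwise minimum of its core, the set of probability measures that dominate it. Moreover, the core contains a measure $Q$ with respect to which all its members are uniformly absolutely continuous.

Supermodularity gives $w(B\cup E)-w(B)\le1-w(E^c)$ for disjoint $B$ and $E$, and the right side is the largest mass of $E$ over the core. Hence, for every $\eta>0$, there is $\kappa_\eta$ such that
\begin{equation}\label{eq:mod}
|w(A)-w(B)|\le\eta+\kappa_\eta Q(A\triangle B),\qquad A,B\in\F .
\end{equation}
In particular, $Q$-null events are null. Conversely, a null event $E$ has $Q(E^c)\ge w(E^c)=1$. By (NA), $\xi$ has a continuous distribution under $Q$, so $Q$ is atomless.

We extend $w$ to fractional events, in the spirit of \cite{O72} and \cite{AS74}. Let $f:\Omega\to[0,1]$ be constant on the cells of a partition $\pi$. Let $w_\pi(f)$ be the expected capacity of the random union that includes each cell $C$ independently with probability $f(C)$. This is a multi-affine function of the numbers $f(C)$, and its mixed second derivatives are non-negative by supermodularity. It is therefore convex along every non-negative direction.

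Let $F$ be a random function that is constant on the cells of $\pi$, whose values on different cells are independent and finitely supported in $[0,1]$, and whose mean is $f$. If $\pi'$ refines $\pi$, Jensen's inequality, applied to one cell of $\pi$ at a time, gives
\begin{equation}\label{eq:jensen}
w_{\pi'}(f)\le\E\,w_{\pi'}(F).
\end{equation}
For $F$ with values in $\{0,1\}$, this says $w_{\pi'}(f)\le w_\pi(f)$. Thus $w^*(f)=\inf_\pi w_\pi(f)$ is also the limit under refinement. Passing to the limit in \eqref{eq:jensen} and using that $w_\pi$ is multi-affine, we obtain
\begin{equation}\label{eq:sandwich}
w^*(f)\le\E\,w^*(F)\le\E\,w_\pi(F)=w_\pi(f).
\end{equation}
Coupling the random unions cell by cell and using \eqref{eq:mod}, we also obtain
\begin{equation}\label{eq:mod2}
|w^*(f)-w^*(f')|\le\eta+\kappa_\eta\|f-f'\|_{L^1(Q)} .
\end{equation}
Note that $w^*(\id_A)=w(A)$, and that $w^*(\alpha)=g_w(\alpha)$ for constants $\alpha$.

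\begin{lemma}\label{le:coin}
For every partition $H$ and $\delta>0$, there is an event $D$ such that $Q(C\cap D)=Q(C)/2$ for all cells $C$ of $H$, and
\[
\big|w^*(a\id_D+b\id_{D^c})-w^*((a+b)/2)\big|\le\delta
\]
for all $a,b:\Omega\to[0,1]$ that are constant on the cells of $H$.
\end{lemma}

\begin{proof}
By \eqref{eq:mod2}, it suffices to obtain the bound $\delta/2$ on a sufficiently fine finite grid of pairs $(a,b)$, chosen independently of $D$. Take partitions $\pi_k$ refining $H$ such that $\max_{C\in\pi_k}Q(C)\to0$ and $w_{\pi_k}((a+b)/2)\to w^*((a+b)/2)$ for all pairs in the grid. Let $D_k$ include each cell of $\pi_k$ independently with probability $1/2$, and put $F_k=a\id_{D_k}+b\id_{D_k^c}$. By \eqref{eq:sandwich}, $\E\,w^*(F_k)\to w^*((a+b)/2)$.

The function $\tilde w(f)=\inf_{f'}\{w^*(f')+\kappa_\eta\|f-f'\|_{L^1(Q)}\}$ is $\kappa_\eta$-Lipschitz, and it lies within $\eta$ of $w^*$ by \eqref{eq:mod2}. The Efron--Stein inequality gives
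\[
\Var\tilde w(F_k)\le\kappa_\eta^2\sum_{C\in\pi_k}Q(C)^2\to0 .
\]
Since $\eta$ is arbitrary, $w^*(F_k)\to w^*((a+b)/2)$ in probability. Likewise, $Q(C\cap D_k)\to Q(C)/2$ in probability for each cell $C$ of $H$. For large $k$, some realization of $D_k$ therefore satisfies all of these finitely many requirements to any prescribed accuracy. As $Q$ is atomless, a change on a set of small measure makes it halve each cell of $H$ exactly. By \eqref{eq:mod2}, the effect of this change on $w^*$ is as small as we wish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:super}]
The function $g_w$ is the limit under refinement of the convex distortion functions $\alpha\mapsto w_\pi(\alpha)$. So it is a convex distortion function, and it is continuous by \eqref{eq:mod2}.

Let $\G_0$ be the trivial algebra. Given $\G_{k-1}$, apply Lemma \ref{le:coin} to the partition generating it, with $\delta=2^{-k}\epsilon$. Let $\G_k$ be generated by $\G_{k-1}$ and the resulting event $D$. Every $\G_k$-measurable $f:\Omega\to[0,1]$ has the form $a\id_D+b\id_{D^c}$ with $\G_{k-1}$-measurable $a$ and $b$, and $\E_Q[f|\G_{k-1}]=(a+b)/2$. Hence
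\[
\big|w^*(f)-w^*(\E_Q[f|\G_{k-1}])\big|\le2^{-k}\epsilon .
\]
Starting from $f=\id_A$ and summing these bounds gives $|w(A)-g_w(Q(A))|\le\epsilon$ for all $A\in\bigcup_k\G_k$. By \eqref{eq:mod} and the continuity of $g_w$, the bound extends to the $\sigma$-algebra $\G$ generated by this union. The cells of $\G_k$ have measure $2^{-k}$, so $\p=Q|_{\G}$ is atomless. Since the null events are the $Q$-null events, $\G$ is a rich source.

Finally, let a continuous distortion function $g$ have the stated property. Given $\epsilon>0$, take a corresponding source and a partition $\pi$ in it with $k$ equally likely cells. Then
\[
g_w(\alpha)\le w_\pi(\alpha)\le\sum_{i=0}^k\binom ki\alpha^i(1-\alpha)^{k-i}g(i/k)+\epsilon .
\]
Letting $k\to\infty$ and then $\epsilon\to0$ yields $g_w\le g$.
\end{proof}

\end{document}
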